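\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tu}{\tilde u_n}
\newcommand{\tv}{\tilde v_n}
\newcommand{\tf}{\tilde f_n}
\newcommand{\tg}{\tilde g_n}

\begin{document}
\title[The critical region for Hamiltonian systems]{The critical region for Hamiltonian systems with critical Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lane-Emden systems; Critical hyperbola; Critical dimension; Positive solutions; Blow-up analysis.}
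\subjclass[2020]{35J47, 35B33, 35B44.}

\begin{abstract}
We study $1$-homogeneous and superlinear lower order perturbations of the critical Lane-Emden system in a bounded smooth domain of $\R^N$. Guimar\~aes and Moreira dos Santos found positive solutions when $N\geq4$, and when $N=3$ and $p\leq 7/2$ or $p\geq 8$. They asked which part of the remaining arc of the critical hyperbola is critical. We prove that all of it is. To each point of this arc we attach an explicit closed rectangle of lower order exponents. Outside the rectangle, positive solutions exist in every domain and in the optimal range of the coefficients. On the rectangle, no star-shaped domain carries a positive solution when the coefficients are small. For linear perturbations the only critical point of the hyperbola is $p=q=5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq3$, be a bounded smooth domain. Brezis and Nirenberg \cite{BN} discovered that the solvability of
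\begin{equation}\label{eq:BN}
-\Delta u=\lambda u^t+u^{\frac{N+2}{N-2}},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with $1\leq t<\frac{N+2}{N-2}$, depends on the dimension. There is a solution for all small $\lambda>0$ if $N\geq4$, and also if $N=3$ and $t>3$. If $N=3$, $1\leq t\leq 3$ and $\Omega$ is strictly star-shaped, there is none for small $\lambda$.

For Hamiltonian systems the Sobolev exponent is replaced by the critical hyperbola of Mitidieri \cite{Mit} and van der Vorst \cite{vdV},
\begin{equation}\label{pqHC}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N},\qquad p,q>0.
\end{equation}
The system corresponding to \eqref{eq:BN} is
\begin{equation}\tag{HS}\label{sist}
\left\{
\begin{array}{ll}
-\Delta u=\lambda v^r+v^p&\text{in }\Omega,\\
-\Delta v=\mu u^s+u^q&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where
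\begin{equation}\label{rs}
\lambda,\mu>0,\qquad 0<r<p,\qquad 0<s<q,\qquad rs\geq1.
\end{equation}
We assume \eqref{pqHC} and \eqref{rs} throughout. A positive solution is a pair $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ which solves \eqref{sist} and is positive in $\Omega$.

Hulshof, Mitidieri and van der Vorst \cite{HMV} treated $r=s=1$ for $N\geq4$, and Kim and Pistoia \cite{KP} constructed blowing-up solutions for linear perturbations. Guimar\~aes and Moreira dos Santos \cite[Theorem 1.1]{GS} proved that \eqref{sist} has a positive solution if $N\geq4$, or if $N=3$ and $p\notin(7/2,8)$, provided that $\lambda\mu^r$ is suitably small when $rs=1$. Their closing remark covers some pairs $(r,s)$ with $N=3$ and $7/2<p<8$. For $N=3$ they call $(p,q)$ \emph{critical} if positive solutions fail to exist for some $\Omega$, some $(r,s)$ and small $\lambda,\mu$, and they pose two problems.
\begin{itemize}
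\item[a)] Determine the critical region of the hyperbola.
\item[b)] Determine the optimal interval $[p_*,p^*]$ of exponents $p$ for which there is no solution in the unit ball of $\R^3$ when $r=s=1$ and $\lambda=\mu$ is small.
\end{itemize}
They show that $4\leq p_*\leq5\leq p^*\leq13/2$. We solve both problems, as a consequence of a classification of all the exponents $(p,q,r,s)$.

\begin{defi}
The exponents are \emph{exceptional} if $N=3$, $7/2<p<8$ and
\[
(r,s)\in\mathcal R_p:=\Big[\frac{3}{p-2},\frac{2p-1}{3}\Big]\times\Big[\frac{3}{q-2},\frac{2q-1}{3}\Big].
\]
\end{defi}

For $N=3$ the hyperbola is $(p-2)(q-2)=9$. Hence, for $7/2<p<8$, the rectangle $\mathcal R_p$ contains $(2,2)$, all its points satisfy \eqref{rs}, and it meets the curve $rs=1$ only at its lower left corner. Note that $\mathcal R_5=[1,3]^2$, in agreement with \eqref{eq:BN}.

Let $\Lambda_r$ be the infimum of $\int_\Omega|\Delta v|^{r+1}/\int_\Omega|v|^{r+1}$ over the nonzero $v\in W^{2,r+1}(\Omega)\cap W_0^{1,r+1}(\Omega)$. Thus $\Lambda_1=\lambda_1(\Omega)^2$, and for $rs=1$ the equation $\lambda\mu^r=\Lambda_r$ describes the principal spectral curve; see \cite{Mon}. Consider the condition
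\begin{equation}\label{spec}
rs>1,\qquad\text{or}\qquad rs=1\ \text{ and }\ \lambda\mu^r<\Lambda_r .
\end{equation}
The energy of a solution is
\[
E(u,v)=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{\lambda v^{r+1}}{r+1}-\frac{v^{p+1}}{p+1}-\frac{\mu u^{s+1}}{s+1}-\frac{u^{q+1}}{q+1}\Big)dx,
\]
and $c_*$ denotes the ground state energy of the unperturbed system in $\R^N$, recalled in Section \ref{sec:var}. Our main results are the following.

\begin{theorem}\label{theo1}
Let $N\geq3$ and suppose that the exponents are not exceptional. Then \eqref{sist} has a positive solution if and only if \eqref{spec} holds. In that case it has one with $E(u,v)<c_*$.
\end{theorem}

\begin{theorem}\label{theo2}
Suppose that the exponents are exceptional. There are constants $0<\varepsilon_0<L_0$, depending on $\Omega,p,r,s$, with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\Omega$ is star-shaped and $\lambda+\mu\leq\varepsilon_0$, then \eqref{sist} has no positive solution.
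\item For any $\Omega$, if $\lambda+\mu\leq\varepsilon_0$, then every positive solution has $E(u,v)>c_*$.
\item If $\lambda+\mu\geq L_0$, then \eqref{sist} has a positive solution if and only if \eqref{spec} holds.
\end{enumerate}
\end{theorem}

Here star-shaped means that, after a translation, $x\cdot\nu\geq0$ on $\partial\Omega$, where $\nu$ is the outer normal. Strict inequality is not required, and (i) assumes no bound on the energy. Since $(1,1)\in\mathcal R_p$ forces $p,q\geq5$, we obtain the answers to a) and b).

\begin{cor}
Let $N=3$. The critical region is exactly the arc $7/2<p<8$. If $r=s=1$ and $p\neq5$, then, in every $\Omega$, \eqref{sist} has a positive solution if and only if $\lambda\mu<\lambda_1(\Omega)^2$. Consequently $p_*=p^*=5$.
\end{cor}

Theorem \ref{theo1} also improves \cite[Theorem 1.1]{GS} for $N\geq4$, since it replaces the smallness of $\lambda\mu^r$ by the optimal condition. In the exceptional case we do not decide solvability for $\varepsilon_0<\lambda+\mu<L_0$, and our $\varepsilon_0$ is not explicit.

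For existence we use the reduction by inversion of \cite{Lions}, as in \cite{GS}. The gain comes from testing with the projection of a ground state onto $\Omega$, familiar from \cite{KP}, instead of a cut-off ground state. Nonexistence is the harder part. The Pohozaev identity suffices only once the $L^1$ norms of $\Delta u$ and $\Delta v$ have been bounded by two different powers of the blow-up scale. We prove these bounds by a blow-up analysis in the tradition of Schoen and of Li and Zhu \cite{LZ}. Druet and Laurain \cite{DL} used such an analysis for the scalar Pohozaev obstruction, and Kim and Moon \cite{KM} studied bounded energy blow-up for nearly critical Lane-Emden systems. We rely on the Liouville theorem in a half-space of Li and Souplet \cite{LS}, and on the classification of entire solutions by Guo, Hu, Peng and Yuan \cite{GHPY}.

Section \ref{sec:var} sets up the variational problem and states the bounds for its Mountain Pass level. Section \ref{sec:PS} deals with Palais-Smale sequences and proves Theorem \ref{theo1} and Theorem \ref{theo2}(iii). Section \ref{sec:blow} contains the blow-up analysis and the rest of the proof of Theorem \ref{theo2}. Section \ref{app} collects the test function estimates and a proof of the case of \cite{GHPY} that we use.

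\section{Variational approach and Mountain Pass geometry}\label{sec:var}

We write $|w|_\theta$ for the $L^\theta$ norm, $\theta'=(\theta+1)/\theta$, $d(x)=\dist(x,\partial\Omega)$ and $B_R=B(0,R)$. Let $\Gamma$ be the fundamental solution of $-\Delta$, let $\Gr$ be the Dirichlet Green function of $\Omega$, and let $Kw=\int_\Omega\Gr(\cdot,y)w(y)dy$. Set
\[
a=\frac N{p+1},\qquad b=\frac N{q+1},\qquad\text{so that}\quad a+b=N-2 .
\]

By \cite{Lions,HV}, the system
\begin{equation}\label{LE}
-\Delta U=V^p,\qquad-\Delta V=U^q
\end{equation}
has a positive, radially decreasing solution $(U,V)$ in $\R^N$, the ground state, such that $\Sigma:=\int U^{q+1}=\int V^{p+1}<\infty$ and
\begin{equation}\label{sob}
|\Gamma*w|_{p+1}\leq\Sigma^{-2/N}|w|_{q'}\qquad\text{for all }w\in L^{q'}(\R^N).
\end{equation}
If $q>N/(N-2)$, then $V$ is comparable to $(1+|x|)^{2-N}$. The same holds for $U$ if $p>N/(N-2)$. The pairs $U_\delta=\delta^{-b}U(\cdot/\delta)$, $V_\delta=\delta^{-a}V(\cdot/\delta)$ also solve \eqref{LE}, and we normalize $\max\{U(0),V(0)\}=1$. The ground state energy is $c_*=\frac2N\Sigma$. Since $0<\Gr<\Gamma$, inequality \eqref{sob} also holds for $K$, and it is then strict for $w\neq0$.

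Define
\[
f(t)=\lambda t_+^r+t_+^p,\qquad g(t)=\mu|t|^{s-1}t+|t|^{q-1}t,
\]
and let $F$, $G$, $\overline G$ be the primitives of $f$, $g$, $g^{-1}$ that vanish at $0$. We have $\overline G(g(t))=tg(t)-G(t)$ and $\overline G(t)\leq|t|^{q'}/q'$. The functional
\[
J(w)=\int_\Omega\overline G(w)\,dx-\int_\Omega F(Kw)\,dx
\]
is of class $C^1$ on $L^{q'}(\Omega)$, with $J'(w)=g^{-1}(w)-Kf(Kw)$. If $u=g^{-1}(w)$ and $v=Kw$, then $J(w)-\frac1{r+1}\langle J'(w),w\rangle=\int_\Omega Q(u,v)$, where
\begin{equation}\label{Q}
(r+1)\,Q(u,v)=\frac{rs-1}{s+1}\,\mu|u|^{s+1}+\frac{rq-1}{q+1}|u|^{q+1}+\frac{p-r}{p+1}v_+^{p+1}.
\end{equation}
All three terms are nonnegative. The coefficients of $|u|^{q+1}$ and $v_+^{p+1}$ in $Q$ are positive and add up to $2/N$. For a positive solution, $E(u,v)=\int_\Omega Q(u,v)$.

We shall use the regularity result \cite[Lemma 2.2]{GS}: if $0\leq u\in L^{q+1}(\Omega)$ and $0\leq v\in L^{p+1}(\Omega)$ satisfy $u=Kf(v)$ and $v=Kg(u)$, then $(u,v)$ is a classical solution of \eqref{sist}.

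Observe that $\Lambda_r^{-1/(r+1)}$ is the norm of $K$ on $L^{r+1}(\Omega)$. If $rs=1$, duality gives $\Lambda_s=\Lambda_r^s$. Hence \eqref{spec} is invariant under the exchange
\begin{equation}\label{swap}
(u,p,r,\lambda)\longleftrightarrow(v,q,s,\mu),
\end{equation}
and so are \eqref{sist}, $E$ and $c_*$.

\begin{lem}\label{nec}
If \eqref{sist} has a positive solution, then \eqref{spec} holds.
\end{lem}

\begin{proof}
Let $rs=1$ and $z=g(u)$, so that $v=Kz$ and $z^r\geq\mu^ru$. By Hopf's lemma, $K(v^p)\geq\varepsilon u$ for some $\varepsilon>0$, whence $\lambda K(v^r)\leq(1-\varepsilon)u$. For $w\in L^{r+1}(\Omega)$, H\"older's inequality gives $|Kw|^{r+1}\leq v^rK(|w|^{r+1}z^{-r})$. Therefore
\[
\lambda\mu^r\int_\Omega|Kw|^{r+1}\leq\int_\Omega\lambda K(v^r)\,\mu^rz^{-r}|w|^{r+1}\leq(1-\varepsilon)\int_\Omega|w|^{r+1},
\]
that is, $\lambda\mu^r\leq(1-\varepsilon)\Lambda_r$.
\end{proof}

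\begin{prop}\label{geom}
If \eqref{spec} holds, then $J$ has the Mountain Pass geometry with a local minimum at zero.
\end{prop}

\begin{proof}
Note that $q'<s'\leq r+1<p+1$. In particular $J(tw)\to-\infty$ as $t\to\infty$ if $0\leq w\neq0$.

Fix $\theta\in(0,1)$, with $\theta^2\Lambda_r>\lambda\mu^r$ if $rs=1$. There are $\varepsilon,c>0$ such that $\overline G(t)\geq\theta\mu^{-1/s}|t|^{s'}/s'$ for $|t|\leq\varepsilon$ and $\overline G(t)\geq c|t|^{q'}$ for $|t|>\varepsilon$. Put $X=|w1_{\{|w|\leq\varepsilon\}}|_{s'}$ and $Y=|w1_{\{|w|>\varepsilon\}}|_{q'}$. Then $|w|_{q'}\leq C(X+Y)$, and $X,Y\to0$ as $|w|_{q'}\to0$. By \eqref{sob},
\[
J(w)\geq\frac{\theta\mu^{-1/s}}{s'}X^{s'}+cY^{q'}-\frac{\lambda}{r+1}|Kw|_{r+1}^{r+1}-C(X+Y)^{p+1}.
\]
If $rs>1$, then $r+1>s'$, and we use $|Kw|_{r+1}\leq C(X+Y)$. If $rs=1$, then $r+1=s'$ and $1/s=r$, and we use
\[
|Kw|_{r+1}^{r+1}\leq\big(\Lambda_r^{-1/s'}X+CY\big)^{s'}\leq(\theta\Lambda_r)^{-1}X^{s'}+CY^{s'}.
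\]
In both cases $J(w)\geq c(X^{s'}+Y^{q'})$ for small $|w|_{q'}$. Thus $J$ has a positive lower bound on every small sphere about zero.
\end{proof}

Let $c_J>0$ be the infimum of $\max J$ over the paths joining $0$ to the set $\{J<0\}$.

\begin{prop}\label{level}
Assume \eqref{spec}. Then $c_J<c_*$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $p\leq q$, and either $N\geq4$, or $N=3$ and $p\leq7/2$;
\item $N=3$, $7/2<p<8$ and $r\notin\big[\frac3{p-2},\frac{2p-1}3\big]$;
\item $\lambda\geq L_1$, where $L_1$ depends only on $\Omega$ and the exponents.
\end{enumerate}
\end{prop}

\begin{proof}
See Section \ref{app:level}.
\end{proof}

\section{Palais-Smale sequences and existence}\label{sec:PS}

The threshold in the next result is that of \cite[Proposition 3.1]{GS}. We need only a nontrivial weak limit, which allows a short argument.

\begin{prop}\label{PS}
If $J$ has a $(PS)_c$ sequence with $0<c<c_*$, then \eqref{sist} has a positive solution with $E(u,v)\leq c$.
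\end{prop}

\begin{proof}
Let $(w_n)$ be such a sequence, and set $u_n=g^{-1}(w_n)$ and $v_n=Kw_n$. By \eqref{Q},
\[
|u_n|_{q+1}^{q+1}\leq C+o(1)|w_n|_{q'}\leq C+o(1)|u_n|_{q+1}^q .
\]
Hence $u_n$, $w_n$ and $v_n$ are bounded in $L^{q+1}$, $L^{q'}$ and $L^{p+1}$, respectively. Since $u_n-Kf(v_n)\to0$ in $L^{q+1}$, the compactness of $K$ into $L^1$ gives $u_n\to u$ and $v_n\to v$ almost everywhere, along a subsequence. It follows that $g(u_n)\rightharpoonup g(u)$ in $L^{q'}$ and $f(v_n)\rightharpoonup f(v)$ in $L^{p'}$. Thus $u=Kf(v)\geq0$ and $v=Kg(u)\geq0$. By Fatou's lemma, $\int_\Omega Q(u,v)\leq c$. If $u\neq0$, then $(u,v)$ is the required solution.

Suppose that $u=0$, so that $v=0$. Then $|u_n|^{s+1}$, $|u_n|^{sq'}$ and $|v_n|^{r+1}$ tend to zero in $L^1$. From $\langle J'(w_n),w_n\rangle\to0$ we see that $\int|u_n|^{q+1}$ and $\int(v_n)_+^{p+1}$ have a common limit $\ell$ along a subsequence. Moreover $|w_n|_{q'}^{q'}\to\ell$, and $c=\frac2N\ell$ by \eqref{Q}. In particular $\ell>0$. Inequality \eqref{sob} gives $\ell^{1/(p+1)}\leq\Sigma^{-2/N}\ell^{q/(q+1)}$, that is, $\ell\geq\Sigma$. Hence $c\geq c_*$, a contradiction.
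\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo1} and of Theorem \ref{theo2}\textup{(iii)}}]
Condition \eqref{spec} is necessary by Lemma \ref{nec}. Assume it. If the exponents are not exceptional, then, after the exchange \eqref{swap} if needed, we are in case (a) or (b) of Proposition \ref{level}. If $\lambda+\mu$ is large, we are likewise in case (c). The Mountain Pass theorem provides a $(PS)_{c_J}$ sequence, and Proposition \ref{PS} applies.
\end{proof}

\section{Blow-up analysis and nonexistence}\label{sec:blow}

In this section the exponents are exceptional. Thus $N=3$, $p,q>3$, $a+b=1$ and $a,b\in(\frac13,\frac23)$. With $\kappa=a/b\in(\frac12,2)$, the condition $(r,s)\in\mathcal R_p$ reads
\begin{equation}\label{box}
\frac1b\leq r+1\leq\frac2a,\qquad\frac1a\leq s+1\leq\frac2b;\qquad\text{in particular}\quad r\geq\kappa,\quad s\geq\frac1\kappa .
\end{equation}
Let $(u_n,v_n)$ be positive solutions of \eqref{sist} with coefficients $\lambda_n,\mu_n\to0$. Write $f_n,g_n,F_n,G_n$ for the corresponding nonlinearities, and set
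\[
M_n=\max\{u_n^{1/b},v_n^{1/a}\}.
\]
We pass to subsequences without further notice. Constants do not depend on $n$.

\begin{defi}
A \emph{bubble} is a sequence $(x_n,\delta_n)$, with $x_n\in\Omega$, $\delta_n\to0$ and $d(x_n)/\delta_n\to\infty$, such that $\delta_n^bu_n(x_n+\delta_n\cdot)\to U$ and $\delta_n^av_n(x_n+\delta_n\cdot)\to V$ locally uniformly in $\R^3$.
\end{defi}

Every bubble satisfies
\begin{equation}\label{mass}
\delta_nM_n(x_n)\to1,\qquad\int_{B(x_n,\delta_n)}v_n^p\geq c\delta_n^a,\qquad\int_{B(x_n,\delta_n)}u_n^q\geq c\delta_n^b .
\end{equation}
The main estimate of the section is the following.

\begin{prop}\label{main}
If $\max M_n\to\infty$, then there is a bubble $(x_n,\delta_n)$ such that $x_n\to x_0\in\Omega$, $M_n\leq1/\delta_n$ in $\Omega$, and
\[
\int_\Omega f_n(v_n)\,dx\leq C\delta_n^a,\qquad\int_\Omega g_n(u_n)\,dx\leq C\delta_n^b .
\]
\end{prop}

Its proof takes five lemmas and uses three known facts.
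\begin{itemize}
\item[(F1)] Every bounded positive solution of \eqref{LE} in $\R^3$ is a translate of some $(U_\delta,V_\delta)$. This is a case of \cite[Theorem 1.1]{GHPY}; see Section \ref{app:class} for a proof.
\item[(F2)] For $p,q>1$, system \eqref{LE} has no positive classical solution in $\{x_3>0\}$ which vanishes on the boundary and is bounded on every strip $\{0<x_3<R\}$; see \cite[Theorem 1.1]{LS}.
\item[(F3)] The function $\Gr(x,y)$ is comparable to $|x-y|^{-1}\min\{1,d(x)d(y)|x-y|^{-2}\}$; see \cite{Zhao}. The constants do not change when $\Omega$ is dilated.
\end{itemize}

We first locate bubbles, by the doubling argument of \cite{PQS}.

\begin{lem}\label{select}
Let $y_n\in\Omega$ and let $\rho_n>0$ be bounded, with $\rho_nM_n(y_n)\to\infty$. Then there is a bubble $(x_n,\delta_n)$ with $|x_n-y_n|=o(\rho_n)$ and $\delta_n\leq1/M_n(y_n)$.
\end{lem}

\begin{proof}
Put $\sigma_n=(\rho_n/M_n(y_n))^{1/2}=o(\rho_n)$. Let $z_n$ maximize $(\sigma_n-|x-y_n|)M_n(x)$ over $\overline\Omega$, and put $\varepsilon_n=1/M_n(z_n)$ and $\tau_n=\sigma_n-|z_n-y_n|$. Then $\varepsilon_n\leq1/M_n(y_n)$, $\tau_n/\varepsilon_n\to\infty$, and $M_n\leq2/\varepsilon_n$ in $\Omega\cap B(z_n,\tau_n/2)$.

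The pair $\varepsilon_n^bu_n(z_n+\varepsilon_n\cdot)$, $\varepsilon_n^av_n(z_n+\varepsilon_n\cdot)$ solves \eqref{sist} with coefficients $\lambda_n\varepsilon_n^{a(p-r)}$ and $\mu_n\varepsilon_n^{b(q-s)}$. By elliptic estimates it converges to a bounded nontrivial solution of \eqref{LE}, either in $\R^3$ or in a half-space with zero boundary values. The limit is positive by the maximum principle. By (F1) and (F2) it equals $(U_\theta,V_\theta)(\cdot-\xi)$, and $\theta\leq1$ because $\varepsilon_nM_n(z_n)=1$. Take $x_n=z_n+\varepsilon_n\xi$ and $\delta_n=\theta\varepsilon_n$.
\end{proof}

Given a bubble and a bounded sequence $t_n$ with $\eta_n:=\delta_n/t_n\to0$, define the \emph{normalization at scale $t_n$} on $\Omega_n=(\Omega-x_n)/t_n$ by
\[
\tu(x)=t_n\delta_n^{-a}u_n(x_n+t_nx),\quad\tv(x)=t_n\delta_n^{-b}v_n(x_n+t_nx),\quad\tf=-\Delta\tu,\quad\tg=-\Delta\tv .
\]
We extend these four functions by zero outside $\Omega_n$. A computation gives
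\[
\tf=\Big(\lambda_nt_n^{a(p-r)}(\eta_n^b\tv)^{r-\kappa}+(\eta_n^b\tv)^{p-\kappa}\Big)\tv^{\kappa},\qquad\eta_n^b\tv=t_n^av_n(x_n+t_n\cdot),
\]
and a symmetric formula for $\tg$. Hence, by \eqref{box},
\begin{gather}
\tf\leq C\tv^\kappa,\quad\tg\leq C\tu^{1/\kappa}\quad\text{on sets where $t_nM_n(x_n+t_n\cdot)$ is bounded},\label{P1}\\
\tf,\tg\to0\quad\text{uniformly on sets where $\tu$ and $\tv$ are bounded}.\label{P2}
\end{gather}

\begin{lem}\label{reg}
Suppose that $\tu(\xi)$ and $\tv(\xi)$ are bounded, for some $\xi$ with $B(\xi,c)\subset\Omega_n$. Then $\tu$ and $\tv$ are bounded in $L^1_{\rm loc}(\R^3)$. If, moreover, $D\subset\R^3$ is open and $t_nM_n(x_n+t_n\cdot)$ is bounded on $D\cap\Omega_n$, then $\tu,\tv$ are locally bounded in $D$ and $\tf,\tg\to0$ locally uniformly in $D$.
\end{lem}

\begin{proof}
Let $R>|\xi|$. If $B(\xi,2R)\subset\Omega_n$, then $\int_{B_R}\tu\leq C_R\tu(\xi)$ by superharmonicity. Otherwise, (F3) shows that the Green function $\Gr_n$ of $\Omega_n$ satisfies
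\[
\int_{B_R\cap\Omega_n}\Gr_n(x,y)\,dx\leq C_R\frac{\dist(y,\partial\Omega_n)}{(1+|y|)^3}\leq C_R'\,\Gr_n(\xi,y),
\]
and Green's formula gives the same bound. The same argument applies to $\tv$.

The extensions by zero satisfy $-\Delta\tu\leq C\tv^\kappa$ and $-\Delta\tv\leq C\tu^{1/\kappa}$ in $D$ in the sense of distributions, by \eqref{P1}. Fix a closed ball $B\subset D$ of radius at most $1$, and put $W=\tu+\tv^\kappa$. If $B(x,\tau)\subset B$, the mean value inequality gives
\[
\tu(x)\leq C\tau^{-3}+C\tau^2\sup_{B(x,\tau)}W,\qquad\tv(x)^\kappa\leq C\tau^{-3\kappa}+C\tau^{2\kappa}\sup_{B(x,\tau)}W .
\]
Thus $W(x)\leq C\tau^{-6}+C\tau\sup_{B(x,\tau)}W$. Take $\tau=\varepsilon\dist(x,\partial B)$ with $\varepsilon\leq1/2$. The finite number $S=\sup_B\dist(\cdot,\partial B)^6W$ then satisfies $S\leq C\varepsilon^{-6}+2^6C\varepsilon S$. Choosing $\varepsilon$ small bounds $S$. The last assertion follows from \eqref{P2}.
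\end{proof}

The next estimate is where both ends of the intervals in \eqref{box} enter. Let $\omega_n\subset\Omega$. Suppose that $M_n\leq C/\delta_n$ in $\omega_n$, and that $\delta_n^{-a}u_n$ and $\delta_n^{-b}v_n$ are bounded in the weak space $L^{3,\infty}(\omega_n)$. Then
\begin{equation}\label{lower}
\int_{\omega_n}\big(v_n^{r+1}+u_n^{s+1}\big)dx\leq C\delta_n .
\end{equation}
Indeed, $v_n^{r+1}\leq v_n^{1/b}+v_n^{2/a}$. Since $1/b<3$, we have $\int_{\omega_n}v_n^{1/b}\leq C\delta_n$. Since $2/a>3$, we have $\int_{\omega_n}v_n^{2/a}\leq C\delta_n^{3b}(\delta_n^{-a})^{2/a-3}=C\delta_n$. The estimate for $u_n$ is symmetric.

We also need the Pohozaev identities \cite{Mit,vdV}. For a positive solution $(u,v)$, a smooth subdomain $\omega\subset\Omega$ and any choice of origin, the divergence theorem gives
\begin{multline}\label{poh1}
\int_{\partial\omega}\Big[(x\cdot\nabla u+bu)\partial_\nu v+(x\cdot\nabla v+av)\partial_\nu u+(x\cdot\nu)\big(F(v)+G(u)-\nabla u\cdot\nabla v\big)\Big]\\
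=\lambda\Big(\frac3{r+1}-a\Big)\int_\omega v^{r+1}+\mu\Big(\frac3{s+1}-b\Big)\int_\omega u^{s+1},
\end{multline}
\begin{equation}\label{poh2}
\int_{\partial\omega}\Big[\partial_\nu v\,\nabla u+\partial_\nu u\,\nabla v+\big(F(v)+G(u)-\nabla u\cdot\nabla v\big)\nu\Big]=0 .
\end{equation}

Put $\alpha=\int V^p$, $\beta=\int U^q$ and $L=2\sup_{\R^3}(1+|x|)\max\{U,V\}$. Since $|x|U\to\alpha/4\pi$ and $|x|V\to\beta/4\pi$ at infinity, we have $\alpha,\beta\leq2\pi L$. For a bubble, consider the inequalities
\begin{equation}\label{B}
u_n(x)\leq\frac{L\delta_n^a}{\delta_n+|x-x_n|},\qquad v_n(x)\leq\frac{L\delta_n^b}{\delta_n+|x-x_n|}.
\end{equation}

\begin{lem}\label{poh}
Normalize a bubble at scale $t_n$, and suppose that \eqref{B} holds in $B(x_n,\rho t_n)\subset\Omega$ for some $\rho>0$. Then, in $B_\rho$, the measures $\tf$ and $\tg$ converge to point masses $\alpha$ and $\beta$ at the origin. Moreover
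\[
\tu\to\alpha\Gamma+h,\qquad\tv\to\beta\Gamma+k\qquad\text{in }C^1_{\rm loc}(B_\rho\setminus\{0\}),
\]
where $h$ and $k$ are harmonic in $B_\rho$ and satisfy
\begin{equation}\label{balance}
b\beta\,h(0)+a\alpha\,k(0)=0,\qquad\beta\,\nabla h(0)+\alpha\,\nabla k(0)=0 .
\end{equation}
\end{lem}

\begin{proof}
We have $\tu,\tv\leq L/|x|$ in $B_\rho$. By \eqref{P2}, $\tf,\tg\to0$ uniformly away from the origin. Let $\omega_n=B(x_n,\rho t_n)$, so that $\int_{B_\rho}\tf=\delta_n^{-a}\int_{\omega_n}f_n(v_n)$. Since $p>3$, dominated convergence gives $\delta_n^{-a}\int_{\omega_n}v_n^p\to\alpha$. Since $v_n^r\leq v_n^\kappa+v_n^p$ and $\kappa<3$, we also have $\lambda_n\delta_n^{-a}\int_{\omega_n}v_n^r\leq C\lambda_n\to0$. The same applies to $\tg$. This and elliptic estimates prove the stated convergences.

Write \eqref{poh1} and \eqref{poh2} on $B(x_n,\rho t_n/2)$, with origin at $x_n$, and divide them by $\eta_n$ and $\eta_n/t_n$, respectively. The right-hand side of \eqref{poh1} is $o(\delta_n)$ by \eqref{lower}, hence $o(\eta_n)$. On the boundary,
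\[
t_n^3\big(F_n(v_n)+G_n(u_n)\big)\leq\eta_n(\tv\tf+\tu\tg)=o(\eta_n).
\]
So the remaining, bilinear, boundary terms of both identities have zero integral over $\partial B_{\rho/2}$ for the pair $(\alpha\Gamma+h,\beta\Gamma+k)$. For harmonic pairs these integrals do not depend on the radius, which we let tend to zero. The pairs $(\Gamma,\Gamma)$ and $(h,k)$ contribute nothing. The mixed pairs contribute $-b\beta h(0)-a\alpha k(0)$ and $-\beta\nabla h(0)-\alpha\nabla k(0)$.
\end{proof}

\begin{lem}\label{simple}
For every bubble there is $\rho\in(0,1)$ such that \eqref{B} holds in $B(x_n,\rho\,d(x_n))$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Suppose that $M_n\leq C/\delta_n$ in $B(x_n,\rho_n)\subset\Omega$, where $\delta_n=o(\rho_n)$. We claim that \eqref{B} holds in $B(x_n,c\rho_n)$ for some $c>0$.

Let $t_n$ be the largest $t\leq\rho_n/4$ such that \eqref{B} holds in $B(x_n,t)$. By the choice of $L$, $t_n/\delta_n\to\infty$. Assume by contradiction that $t_n=o(\rho_n)$, and normalize at scale $t_n$. By maximality,
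\begin{equation}\label{touch}
\max_{|x|=1}\max\{\tu,\tv\}\to L .
\end{equation}
Apply Lemma \ref{poh} in $B_1$. The domains $\Omega_n$ exhaust $\R^3$, so $\Gr_n(x,y)-\Gamma(x-y)\to0$ locally uniformly. Green's formula then gives $h,k\geq0$. By \eqref{balance}, $h(0)=k(0)=0$, and hence $h\equiv k\equiv0$.

Next, $t_nM_n(x_n+t_n\cdot)$ is bounded on $D=\{1/2<|x|<2\}$. Otherwise Lemma \ref{select} yields a bubble $(x_n',\delta_n')$ with $(x_n'-x_n)/t_n\to z\in\overline D$ and $\delta_n'=o(t_n)$. As $M_n(x_n')\leq C/\delta_n$, we have $\delta_n'\geq c\delta_n$. By \eqref{mass}, $\tf$ then has mass at least $c$ on balls shrinking to $z$. Green's formula gives $h\geq c\,\Gamma(\cdot-z)>0$ near the origin, which is false.

By Lemma \ref{reg}, $\tu$ and $\tv$ converge locally uniformly in $D$ to harmonic functions. These equal $\alpha\Gamma$ and $\beta\Gamma$ in $D\cap B_1$, hence in $D$. On the unit sphere they are at most $L/2$, contradicting \eqref{touch}.

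\smallskip\noindent
\textbf{Step 2.} Let $(x_n,\delta_n)$ be any bubble and put $R_n=d(x_n)/2$. Let $z_n$ maximize the function $(R_n-|x-x_n|)^6M_n(x)$ over $B(x_n,R_n)$, and put $\sigma_n=R_n-|z_n-x_n|$. Then
\[
M_n(z_n)\geq(R_n/\sigma_n)^6M_n(x_n),\qquad M_n\leq2^6M_n(z_n)\ \text{ in }B(z_n,\sigma_n/2)\cup B(x_n,R_n/2).
\]
In particular $\sigma_nM_n(z_n)\to\infty$. Lemma \ref{select} gives a bubble $(x_n',\delta_n')$ with $|x_n'-z_n|=o(\sigma_n)$ and $\delta_n'\leq1/M_n(z_n)$. Step 1 applies to it with $\rho_n=\sigma_n/4$. Hence $u_n\leq CM_n(z_n)^{-a}/\sigma_n$ at some point of $B(x_n,R_n)$. On the other hand, $u_n\geq c\delta_n^a/R_n$ throughout this ball, by \eqref{mass} and (F3). Therefore
\[
c\,\frac{\sigma_n}{R_n}\leq\big(\delta_nM_n(z_n)\big)^{-a}\leq C\Big(\frac{\sigma_n}{R_n}\Big)^{6a}.
\]
Since $6a>1$, we get $\sigma_n\geq cR_n$, and then $M_n(z_n)\leq C/\delta_n$. So Step 1 applies to $(x_n,\delta_n)$ with $\rho_n=R_n/2$.
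\end{proof}

\begin{lem}\label{bdry}
There is $\rho_0>0$ such that $M_n\leq1/\rho_0$ in $\{x\in\Omega:d(x)\leq\rho_0\}$.
\end{lem}

\begin{proof}
Let $m_n(\tau)=\max_{\{d\leq\tau\}}M_n$, a continuous nondecreasing function of $\tau$. Define $\tau_n$ by $\tau_nm_n(\tau_n)=1$. It suffices to exclude that $\tau_n\to0$, so assume this. We may suppose that $\tau_nm_n(R\tau_n)$ has a limit in $[0,\infty]$ for each rational $R>0$. Let $R_0\geq1$ be the supremum of those $R$ for which the limit is finite.

If $R_0=\infty$, rescale by $\tau_n$, as in Lemma \ref{select}, about a point where $d\leq\tau_n$ and $M_n=1/\tau_n$. The limit is a positive solution of \eqref{LE} in a half-space, which vanishes on the boundary and is bounded on strips. This contradicts (F2).

So $R_0<\infty$, and there are points $y_n$ with $\tau_nM_n(y_n)\to\infty$ and $\limsup d(y_n)/\tau_n\leq R_0$. Lemma \ref{select} gives a bubble $(x_n,\delta_n)$ with $|x_n-y_n|=o(\tau_n)$ and $\tau_nM_n(x_n)\to\infty$. The definition of $R_0$ forces $d(x_n)/\tau_n\to R_0$. Thus, with $t_n=d(x_n)$,
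\begin{equation}\label{lowest}
t_nM_n\ \text{ is bounded on }\{d\leq\theta t_n\}\ \text{ for every }\theta<1 .
\end{equation}

Normalize at scale $t_n$, and rotate so that $\Omega_n$ converges to $H=\{x_3>-1\}$. By Lemmas \ref{simple} and \ref{poh}, we have $\tu\to\alpha\Gamma+h$ and $\tv\to\beta\Gamma+k$ near the origin, and \eqref{balance} holds. By Lemma \ref{reg}, $\tu$ converges in $L^1_{\rm loc}(H)$ to a nonnegative superharmonic function $\bar u$. The same lemma, \eqref{lowest} and boundary elliptic estimates show that $\bar u$ is harmonic in $\{-1<x_3<0\}$ and vanishes continuously on $\partial H$. Its greatest harmonic minorant also vanishes on $\partial H$, so it equals $c_0(x_3+1)$ with $c_0\geq0$. The Riesz decomposition theorem gives
\[
\bar u(x)=c_0(x_3+1)+\int\big(\Gamma(x-y)-\Gamma(x-y^*)\big)\,dm(y),\qquad y^*=(y_1,y_2,-2-y_3).
\]
The measure $m\geq0$ is supported in $\{y_3\geq0\}$, and near the origin it is the point mass $\alpha$. Subtracting $\alpha\Gamma$ and differentiating at the origin, we find
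\[
\partial_3h(0)=c_0+\frac{\alpha}{16\pi}+\frac1{4\pi}\int_{y\neq0}\Big(\frac{y_3}{|y|^3}+\frac{y_3+2}{|y^*|^3}\Big)dm(y)>0 .
\]
Likewise $\partial_3k(0)>0$. This contradicts the second identity in \eqref{balance}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{main}}]
Apply Lemma \ref{select} at a maximum point of $M_n$, with $\rho_n=1$. We get a bubble with $M_n\leq1/\delta_n$ in $\Omega$. By Lemma \ref{bdry}, $x_n\to x_0\in\Omega$. By Lemma \ref{simple}, $u_n\leq C\delta_n^a$ and $v_n\leq C\delta_n^b$ on a small fixed sphere about $x_n$. Since $\Gr(x,y)\geq c\,d(x)d(y)$, Green's formula at a point of this sphere gives
\[
\int_\Omega d\,f_n(v_n)\leq C\delta_n^a,\qquad\int_\Omega d\,g_n(u_n)\leq C\delta_n^b .
\]
Finally, Lemma \ref{bdry} and Lemma \ref{reg}, with $t_n=1$, show that $\delta_n^{-a}f_n(v_n)$ and $\delta_n^{-b}g_n(u_n)$ tend to zero uniformly in $\{d\leq\rho_0/4\}$. So the weight $d$ can be removed.
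\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo2}\textup{(i)} and \textup{(ii)}}]
If one of these statements fails, there are positive solutions $(u_n,v_n)$ with $\lambda_n,\mu_n\to0$, and either $\Omega$ is star-shaped or $E(u_n,v_n)\leq c_*$ for all $n$.

\smallskip\noindent
\textbf{Case 1:} $M_n$ is bounded. Then $(u_n,v_n)$ converges in $C^1(\overline\Omega)$ to a solution $(u,v)$ of \eqref{sist} with $\lambda=\mu=0$. If the limit were zero, \eqref{box} would give $|u_n|_\infty\leq o(1)|v_n|_\infty^\kappa\leq o(1)|u_n|_\infty$, which is absurd. So $u,v>0$.

If $\Omega$ is star-shaped, \eqref{poh1} gives $\int_{\partial\Omega}(x\cdot\nu)\partial_\nu u\,\partial_\nu v=0$, contrary to Hopf's lemma. If $E(u_n,v_n)\leq c_*$, then $\int u^{q+1}=\int v^{p+1}\leq\Sigma$. But the strict form of \eqref{sob}, applied to $v=K(u^q)$, gives $\int u^{q+1}>\Sigma$.

\smallskip\noindent
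\textbf{Case 2:} $\max M_n\to\infty$ and $\Omega$ is star-shaped. Take the bubble of Proposition \ref{main}. Convolution with $\Gamma$ maps $L^1$ into $L^{3,\infty}$, so \eqref{lower} holds with $\omega_n=\Omega$. By \eqref{mass} and (F3), $u_n\geq c\delta_n^ad$ and $v_n\geq c\delta_n^bd$ in $\Omega$. Hence $\partial_\nu u_n\,\partial_\nu v_n\geq c\delta_n$ on $\partial\Omega$. Since $x\cdot\nu\geq0$ and $\int_{\partial\Omega}x\cdot\nu=3|\Omega|$, identity \eqref{poh1} gives
\[
c\,\delta_n\leq\int_{\partial\Omega}(x\cdot\nu)\,\partial_\nu u_n\,\partial_\nu v_n\leq C(\lambda_n+\mu_n)\,\delta_n ,
\]
which is impossible for large $n$.

\smallskip\noindent
\textbf{Case 3:} $\max M_n\to\infty$ and $E(u_n,v_n)\leq c_*$. Take the same bubble. By \eqref{Q} and Fatou's lemma, each bubble contributes at least $c_*-o(1)$ to the energy in any fixed ball about its center. So no bubble converges to a point other than $x_0$. By Lemma \ref{select}, $M_n$ is locally bounded in $\overline\Omega\setminus\{x_0\}$. Normalize at scale $t_n=1$. By Lemmas \ref{reg}, \ref{poh} and \ref{simple}, the measures $\delta_n^{-a}f_n(v_n)$ and $\delta_n^{-b}g_n(u_n)$ converge on $\overline\Omega$ to point masses $\alpha$ and $\beta$ at $x_0$. Therefore
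\[
h/\alpha=k/\beta=\Gr(x_0+\cdot,x_0)-\Gamma .
\]
This function is negative at the origin, which contradicts the first identity in \eqref{balance}.
\end{proof}

\section{Appendix}\label{app}

\subsection{Upper bound for the Mountain Pass level}\label{app:level}

\begin{proof}[\textbf{Proof of Proposition \ref{level}}]
For $0\leq w\neq0$ we have $c_J\leq\max_{t\geq0}J(tw)$ and
\begin{equation}\label{ray}
J(tw)\leq\frac{t^{q'}}{q'}|w|_{q'}^{q'}-\frac{t^{p+1}}{p+1}|Kw|_{p+1}^{p+1}-\frac{\lambda t^{r+1}}{r+1}|Kw|_{r+1}^{r+1}.
\end{equation}
The right-hand side does not involve $\mu$. Since $r+1>q'$, its maximum over $t\geq0$ tends to zero as $\lambda\to\infty$. This proves (c).

In cases (a) and (b) we have $q>N/(N-2)$, so $V_\delta$ is comparable to $\delta^b(\delta+|x|)^{2-N}$. Assume that $0\in\Omega$, and let $w_\delta$ be the restriction of $U_\delta^q$ to $\Omega$. Then $|w_\delta|_{q'}^{q'}\leq\Sigma$. The function $V_\delta-Kw_\delta$ is harmonic in $\Omega$, with boundary values in $[0,C\delta^b]$. Hence
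\[
V_\delta-C\delta^b\leq Kw_\delta\leq V_\delta\quad\text{in }\Omega .
\]
By convexity,
\[
|Kw_\delta|_{p+1}^{p+1}\geq\Sigma-\int_{\R^N\setminus\Omega}V_\delta^{p+1}-C\delta^b\int_\Omega V_\delta^p\geq\Sigma-Ce(\delta),
\]
where
\[
e(\delta)=\begin{cases}\delta^{b(p+1)}|\log\delta|&\text{if }p\leq N/(N-2),\\ \delta^{N-2}&\text{if }p>N/(N-2).\end{cases}
\]
Moreover, $Kw_\delta\geq V_\delta/2$ in a fixed small ball $B_\rho$ when $\delta$ is small. Thus
\[
\gamma(\delta):=|Kw_\delta|_{r+1}^{r+1}\geq c\,\delta^{b(r+1)}\int_{B_\rho}\frac{dx}{(\delta+|x|)^{(N-2)(r+1)}}\geq c\big(\delta^{b(r+1)}+\delta^{N-a(r+1)}\big),
\]
and $\gamma(\delta)\geq c\,\delta^{b(r+1)}|\log\delta|$ if $r+1=N/(N-2)$.

We claim that $e(\delta)=o(\gamma(\delta))$. If $p\leq N/(N-2)$, this follows from $r<p$. If $p>N/(N-2)$, it holds whenever
\begin{equation}\label{win}
b(r+1)<N-2\qquad\text{or}\qquad a(r+1)>2 .
\end{equation}
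In case (b), condition \eqref{win} is precisely the hypothesis on $r$. In case (a) we have $b\leq(N-2)^2/N$, because $b\leq(N-2)/2$ if $N\geq4$ and $b\leq1/3$ if $N=3$. With $m=N/(N-2)$, this means that $bm\leq N-2$ and $am\geq2$. So \eqref{win} holds if $r+1\neq m$. If $r+1=m$, then $\gamma(\delta)\geq c\,\delta^{N-2}|\log\delta|$. The claim follows.

By \eqref{ray}, there are $0<t_0<t_1$ such that $J(tw_\delta)\leq c_*/2$ for $t\notin[t_0,t_1]$ and all small $\delta$. For $t\in[t_0,t_1]$ and small $\delta$,
\[
J(tw_\delta)\leq\Big(\frac{t^{q'}}{q'}-\frac{t^{p+1}}{p+1}\Big)\Sigma+Ce(\delta)-c\lambda\gamma(\delta)\leq c_*+Ce(\delta)-c\lambda\gamma(\delta)<c_* .\qedhere
\]
\end{proof}

\subsection{Bounded entire solutions in dimension three}\label{app:class}

Fact (F1) is due to Guo, Hu, Peng and Yuan \cite{GHPY}. They use the comparison of intervals introduced in \cite{OAI}, and observe that sublinear growth of the energy forces symmetry. The sign used below is also the one behind continuous Steiner symmetrization; see \cite{CHVY}. Since \cite{GHPY} is recent and the argument is short for bounded solutions in $\R^3$, we include it.

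\begin{proof}[\textbf{Proof of \textup{(F1)}}]
Let $(u,v)$ be a bounded positive solution of \eqref{LE} in $\R^3$. By the maximum principle and Liouville's theorem, $u-\Gamma*v^p$ and $v-\Gamma*u^q$ are nonnegative constants. Hence $A=R^{-a}\int_{B_R}v^p$ and $B=R^{-b}\int_{B_R}u^q$ satisfy $A\geq cB^p$ and $B\geq cA^q$. So $A$ and $B$ are bounded independently of $R$. It follows that the two constants vanish and, as $a,b<1$, that
\begin{equation}\label{sub}
\mathcal E(R):=\int_{B_R}(u^{q+1}+v^{p+1})=o(R)\qquad\text{as }R\to\infty .
\end{equation}
Since $u$ and $v$ are Lipschitz, no set $\{u>\tau\}$ or $\{v>\sigma\}$, with $\sigma,\tau>0$, contains a half-line.

\smallskip\noindent
\textbf{Step 1.} Write $x=(x_1,x')$. Let $I$ range over the components of the intersection of $\{v>\sigma\}$ with the line $\R\times\{x'\}$. Let $dI$ be the counting measure on these components, integrated against $d(\sigma^p)\,dx'$. Then $\int(\int_I\phi)\,dI=\int\phi\,v^p$ for $\phi\geq0$. Define intervals $I'$ and a measure $dI'$ in the same way from $\{u>\tau\}$ and $d(\tau^q)\,dy'$. Let $m_I$ and $m_{I'}$ be the first coordinates of the midpoints, and put
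\[
\Phi(I,I')=\int_I\int_{I'}\partial_1\Gamma(x-y)\,dy_1\,dx_1 .
\]
Since $\Gamma$ is even and strictly decreasing in $|x_1|$, the number $\Phi(I,I')$ has the sign of $m_{I'}-m_I$ when $x'\neq y'$. Integrating in $x_1$ first, and using that $v=\Gamma*u^q$ equals $\sigma$ at both ends of $I$, we get the first two relations in
\begin{equation}\label{force}
\int\Phi\,dI'=0,\qquad\int|\Phi|\,dI'\leq2\sigma,\qquad\int\Phi\,dI=0,\qquad\int|\Phi|\,dI\leq2\tau .
\end{equation}
The last two are symmetric. Also $\Phi$ is integrable over the pairs in which one interval lies in $B_R$, because $|\nabla\Gamma|*(u^q+v^p)$ is locally bounded.

Let $\chi(I)=\inf_{x\in I}\min\{1,2(1-|x|/R)_+\}$ and $T=\arctan$. By \eqref{force}, the integral of $\big(T(m_{I'})\chi(I')-T(m_I)\chi(I)\big)\Phi$ over all pairs is zero. By the sign property,
\begin{equation}\label{defect}
\iint\chi(I)\,|T(m_{I'})-T(m_I)|\,|\Phi|\leq\frac\pi2\iint|\chi(I)-\chi(I')|\,|\Phi| .
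\end{equation}
To bound the right-hand side it suffices, by symmetry, to consider the pairs with $I\subset B_R$. Let $D=\dist(I,I')$. Then
\[
|\chi(I)-\chi(I')|\leq\frac2R\big(D+|I|+\min\{|I'|,R\}\big)\leq\frac2R\big(2D+|I|+|I'\cap B_{3R}|\big).
\]
Since $|x|\,|\nabla\Gamma|=\Gamma$, we have $D|\Phi|\leq\int_I\int_{I'}\Gamma(x-y)$, and so $\iint D|\Phi|\leq\int_{B_R}v^{p+1}$. By \eqref{force},
\[
\iint|I|\,|\Phi|\leq2\int_{B_R}v^{p+1},\qquad\iint|I'\cap B_{3R}|\,|\Phi|\leq2\int_{B_{3R}}u^{q+1}.
\]
Thus the right-hand side of \eqref{defect} is at most $C\mathcal E(3R)/R$, which tends to zero. By Fatou's lemma, $m_I=m_{I'}$ for almost every pair. So almost all the intervals have their midpoint on one plane $\{x_1=m\}$. Therefore $u$ and $v$ are symmetric about this plane and nonincreasing in $|x_1-m|$.

\smallskip\noindent
\textbf{Step 2.} Step 1 applies in every direction. Choose the origin so that the coordinate planes are planes of symmetry; then $u$ is even. If another plane of symmetry missed the origin, $u$ would be periodic in one direction, contradicting \eqref{sub}. So $u$ and $v$ are radial and nonincreasing, and by \eqref{sub} they vanish at infinity.

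Choose $\delta$ with $U_\delta(0)=u(0)$. If $v(0)>V_\delta(0)$, the radial equations show that $u-U_\delta$ decreases and $v-V_\delta$ increases for all radii. This is incompatible with the decay at infinity. The case $v(0)<V_\delta(0)$ is excluded in the same way. Hence $(u,v)=(U_\delta,V_\delta)$ by uniqueness for the initial value problem.
\end{proof}

\end{document}
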